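\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Semiclassical resonances for a conical intersection without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-level Schr\"odinger operators in the plane with one conical intersection, a confining upper level and a non-trapping lower level. For the rotation invariant linear model, Fujii\'e, Lasser and N\'ed\'elec found a lattice of resonances of width proportional to $h\ln(1/h)$. We prove a Bohr-Sommerfeld condition for resonances of this size which uses no symmetry. It is a finite determinant, indexed by the classical loops through the crossing point, and the Berry phase couples these loops. A dominant loop of duration $T$ and order of degeneracy $k\ge2$ creates a string of resonances of width $(\frac12-\frac1{k+1})T^{-1}h\ln(1/h)$. At a given energy, a generic potential has no resonance of width comparable to $h\ln(1/h)$. In particular, arbitrarily small perturbations destroy the lattice of the linear model.
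\end{abstract}

\maketitle

\section{Introduction}

We study, as $h\to0$, the resonances of the operator
\[
P=-h^2\Delta+V(x),\qquad
V=V_0\,\mathrm{Id}+\begin{pmatrix}V_1&V_2\\V_2&-V_1\end{pmatrix},
\]
in $L^2(\R^2,\C^2)$. The functions $V_j$ are real and smooth, and the two levels $\lambda_\pm=V_0\pm(V_1^2+V_2^2)^{1/2}$ meet in a cone at the origin. We require no symmetry of $V$.

In the Born-Oppenheimer description of a molecule, $\lambda_\pm$ are two electronic energies, and the crossing allows a bound state of the upper level to decay into the lower one. The passage of a wave through the crossing is well understood for finite times \cite{Ha,FG,CdV,FGH}. Precise results on resonances mostly concern one dimension, see \cite{FMW,AFH} and the references there.

In two dimensions, N\'ed\'elec \cite{Ne} proved the existence of resonances for the \emph{linear model} $V_0=0$, $V_1=x_1$, $V_2=x_2$. Fujii\'e, Lasser and N\'ed\'elec \cite{FLN} located them by separation of variables and exact WKB analysis. For each half-integer angular momentum $\tilde\nu$ they obtained a condition of the form
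\begin{equation}\label{model}
C_{\tilde\nu}\sqrt h\,z^{-3/4}\exp\left(\tfrac{4i}{3h}z^{3/2}\right)=1+o(1),\qquad |C_{\tilde\nu}|=\tilde\nu\sqrt{\pi/2}.
\end{equation}
Near an energy $E>0$, this gives strings of resonances with $\im z\sim-h\ln(1/h)/(4\sqrt E)$.

The model is the normal form of a conical intersection, so one would like to know what replaces \eqref{model} for a general potential. To our knowledge, no quantization condition has been available once the variables do not separate. We give one here, and it shows that the behaviour of the model is exceptional.

Fix $E>0$. A \emph{trajectory} of the upper or lower level is a $C^1$ curve $x(t)$ such that $\xi=\dot x/2$ satisfies $|\xi|^2+\lambda_\pm(x)=E$, and $\dot\xi=-\nabla\lambda_\pm(x)$ whenever $x\ne0$. We assume throughout:
\begin{itemize}
\item[(H1)] $V(0)=0$, the differentials $dV_1$, $dV_2$ are independent at $0$, and $\lambda_-<\lambda_+$ on $\R^2\setminus\{0\}$.
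\item[(H2)] For some $R_0,c>0$ and $0\le\tau\le1$, $V$ extends holomorphically to $\{|\re x|>R_0,\ |\im x|<c|\re x|\}$ and is $O(|x|^\tau)$ there. For real $|x|>R_0$, each of the functions $\lambda_+-E$, $E-\lambda_-$ and $2(E-\lambda_-)-x\cdot\nabla\lambda_-$ is at least $c|x|^\tau$.
\item[(H3)] Every lower trajectory meets the origin at most once and goes to infinity as $t\to\pm\infty$.
\end{itemize}
The linear model satisfies these conditions. The upper level is confined by (H2), and its flow may be chaotic.

A \emph{loop} $\gamma$ is the part of an upper trajectory between two consecutive passages through the origin. It has a duration $T$ and an action $S=\int_\gamma\xi\cdot dx$. We denote by $\alpha,\beta\in\R$ angles of its initial and final velocities. A family of loops is \emph{non-aligned} if none of them starts in a direction in which one of them ends.

Take a surface in the energy shell transversal to $\gamma$. The nearby trajectories that come from the origin trace a curve on it, and those that go to the origin trace another. The \emph{order} $k\in\{1,2,\dots,\infty\}$ of $\gamma$ is the order of vanishing of the distance between these curves. Thus $k=1$ means that they are transversal. We put
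\[
\sigma(\gamma)=\frac12-\frac1{k+1},\qquad \ell=\ln\frac1h,\qquad
s(\phi)=\frac12\operatorname{sgn}\sin\frac\phi2 .
\]
Given $0<\mu_0<M$ and $E'$ close to $E$, we look for resonances in
\[
\Omega(E',h)=\{z=E'+h\zeta;\ |\re\zeta|<M\ell,\ -M\ell<\im\zeta<-\mu_0\ell\}.
\]
To an isolated loop $\gamma_j$ we attach in \S\ref{sec:loop} an amplitude
\begin{equation}\label{amp}
I_j(z)=h^{-1/2}\int_\R \exp\left(-\frac ih\bigl(\Phi_j(y,E')+(z-E')\,\partial_E\Phi_j(y,E')\bigr)\right)a_j\,dy .
\end{equation}
Here $a_j=a_{j,0}(y,E')+O(h\ell^C)$ is supported near $y=0$, and $a_{j,0}(0,E)\ne0$. The phase $\Phi_j$ is real. At $y=0$, $E'=E$, it equals the action of $\gamma_j$, and $\partial_E\Phi_j$ equals the duration. The function $\partial_y\Phi_j(\cdot,E)$ vanishes only at $y=0$, to the order of the loop.

\begin{thm}\label{main1}
Let $0<\mu_0<M$. Suppose that there are only finitely many loops $\gamma_1,\dots,\gamma_J$ of duration less than $7/\mu_0$, and that they are non-aligned. Then there exist $\epsilon,h_0>0$ such that, for $|E'-E|<\epsilon$ and $0<h<h_0$, the resonances in $\Omega(E',h)$ are, with their multiplicities, the solutions of
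\begin{equation}\label{quant}
\det\Bigl(\delta_{ij}-I_i(z)\,s(\beta_i-\alpha_j)+r_{ij}(z)\Bigr)_{1\le i,j\le J}=0 .
\end{equation}
The functions $r_{ij}$ are holomorphic in $\Omega(E',h)$, and $|r_{ij}|\le h$.
\end{thm}

This condition determines the largest width in any logarithmic strip. Set
\[
\mu_*=\sup_\gamma\frac{\sigma(\gamma)}{T(\gamma)},
\]
where the supremum is over all loops at energy $E$.

\begin{thm}\label{main2}
Suppose that all loops have finite order and are non-aligned. Let $M>\mu_*$.

{\rm(i)} If $\mu_*<\mu_0<M$, there exists $\epsilon>0$ such that, for small $h$, no resonance satisfies $|\re z-E|<\epsilon$ and $-Mh\ell<\im z<-\mu_0h\ell$.

{\rm(ii)} Suppose that $\mu_*>0$ is attained by only one loop, up to time reversal, with order $k$, action $S$ and duration $T$. Let $\frac k{k+1}<\nu<1$. There exist $C\in\C\setminus\{0\}$ and $\delta>0$ such that the resonances with $|\re z-E|<h^\nu$ and $-Mh\ell<\im z<-(\mu_*-\delta)h\ell$ are simple, and are given, up to $O(h^{1+\delta})$, by
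\[
z_m=E+\frac1T\left(2\pi mh-S-i\Bigl(\frac12-\frac1{k+1}\Bigr)h\ln\frac1h-ih\ln C\right),\qquad m\in\Z .
\]
Conversely, each $z_m$ with $|\re z_m-E|<h^\nu$ is within $O(h^{1+\delta})$ of exactly one resonance.
\end{thm}

The hypotheses of Theorem \ref{main2} are generic. Fix a small closed disc centred at the origin. Let $\mathcal E$ be the Fr\'echet space of real smooth functions that are supported in this disc and vanish to infinite order at $0$. For $g\in\mathcal E$ put $V_g=V+g\,\Pi_+$, where $\Pi_+$ is the upper eigenprojector of $V$. For small $g$, this potential satisfies (H1)--(H3), with levels $\lambda_-$ and $\lambda_++g$.

\begin{thm}\label{main3}
{\rm(i)} For $g$ in a residual subset of a neighbourhood of $0$ in $\mathcal E$, all loops of $V_g$ have order one and are non-aligned. Thus $\mu_*=0$, and Theorem \ref{main2}{\rm(i)} holds for every $\mu_0>0$.

{\rm(ii)} Let $V$ be the linear model and $k\ge2$. There are $g\in\mathcal E$ arbitrarily close to $0$ to which Theorem \ref{main2}{\rm(ii)} applies with this $k$ and with $T=2\sqrt E$.
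\end{thm}

\begin{rem}
The widths in Theorem \ref{main3}(ii) tend to those of \cite{FLN} as $k\to\infty$, while by (i) a generic perturbation removes the strings of \cite{FLN} altogether. Theorem \ref{main1} is uniform in the energy, so it also covers energies near a bifurcation of loops.

The linear model itself is excluded from Theorem \ref{main1}, since every direction starts a loop there. We make no claim about aligned loops, nor about the location of resonances of width $o(h\ell)$.
\end{rem}

The condition \eqref{quant} has a simple explanation. If $\im z=-\mu h\ell$, a resonant state grows like $h^{-\mu t}$ along the upper flow. It is therefore very small on a trajectory which leaves the origin and does not return soon. In such a direction $\phi$, the incoming wave must pass entirely to the lower level. This forces it to be a constant multiple $c$ of one particular WKB solution $f^\phi$.

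The coefficient $c(\phi)$ can jump only where a loop starts, and the jump at $\alpha_j$ is $I_j\,c(\beta_j)$. After one turn $f^\phi$ changes sign, which is the geometric phase of \cite{HL}. So $c$ is antiperiodic and is determined by its jumps, and $s$ is the corresponding Green function. For the linear model the jump condition formally becomes $c'(\phi)=\mathrm{const}\cdot h^{-1/2}e^{-iS/h}c(\phi+\pi)$. Its antiperiodic solutions $e^{i\tilde\nu\phi}$ give back the form of \eqref{model}.

Logarithmic strings also arise from diffraction by corners and cones \cite{Bu,HW}, and non-alignment resembles a hypothesis of \cite{HW}. Finite matrices indexed by loops, including tangential ones, govern the resonances of homoclinic trapped sets \cite{BFRZ}. In our setting the diffraction appears only when the transmission through the crossing is inverted, and a degenerate loop moves resonances away from the real axis. We borrow the flux pairing from \cite{SZ2} and logarithmic weights from \cite{Ma}. The estimate at the crossing is of the radial point type introduced in \cite{Me}.

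In \S\ref{sec:scal} we define resonances and state the propagation estimates away from the crossing. In \S\ref{sec:wkb} we construct the solutions $f^\phi$ and the amplitudes $I_j$. In \S\ref{sec:form} we reduce the resonance condition to a finite matrix. The connection formula at the crossing is proved in \S\ref{sec:con}, and Theorems \ref{main1} and \ref{main2} in \S\ref{sec:proof}. The appendices treat classical trajectories, weighted estimates and Theorem \ref{main3}.

\section{Complex scaling and propagation}\label{sec:scal}

Let $R>R_0$. Let $F$ be a smooth non-decreasing function which vanishes exactly on $[0,R]$ and equals $1$ beyond $2R$. For a small fixed $\theta>0$, let $P_\theta$ be the restriction of $P$ to the contour $\{(1+i\theta F(|x|))x;\ x\in\R^2\}$, with domain $\{u\in H^2;\ |x|^\tau u\in L^2\}$. The \emph{resonances} near $E$ are the eigenvalues of $P_\theta$. As usual, they do not depend on the contour \cite{SZ1}.

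For $r=|x|\ge R$, the eigenvalues of the principal symbol are
\[
p_{\theta,\pm}=\frac{\xi_r^2}{(1+i\theta(F+rF'))^2}+\frac{\xi_\perp^2}{(1+i\theta F)^2}+\lambda_\pm\bigl((1+i\theta F)x\bigr).
\]
By (H2) and Cauchy's inequalities, $\re p_{\theta,+}-E\ge c(|\xi|^2+r^\tau)$. Where $|\re p_{\theta,-}-E|$ is small compared with $r^\tau$, we have
\begin{equation}\label{sign}
\im p_{\theta,-}\le-\theta F\bigl(2|\xi|^2-x\cdot\nabla\lambda_--C\theta r^\tau\bigr)\le-c\,\theta F r^\tau .
\end{equation}
Hence $P_\theta-z$ is elliptic at infinity, and is Fredholm of index zero for $z$ near $E$ and small $h$. Its characteristic set at energy $E$ is the union of the compact sets
\[
\mathcal C_\pm=\{|x|\le R,\ |\xi|^2+\lambda_\pm(x)=E\}.
\]
They meet along the circle $\Sigma=\{x=0,\ |\xi|^2=E\}$.

Uniform estimates will be proved by contradiction, so we work along sequences
\begin{equation}\label{seq}
h\to0,\quad E'\to E,\quad z=E'+h\zeta\in\Omega(E',h),\quad -\im\zeta/\ell\to\mu\in[\mu_0,M].
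\end{equation}
WKB constructions are made at energy $E'$. The geometric objects involved depend smoothly on $E'$, and we use the same letters for their limits.

A sequence $u$ in $L^2$ is \emph{tempered} if $\|u\|=O(h^{-C})$ for some $C$. Its \emph{order} at $\varrho\in T^*\R^2$ is
\[
\ord_\varrho u=\sup\{N;\ \|\chi^wu\|=O(h^N)\text{ for some }\chi\in C_c^\infty\text{ with }\chi(\varrho)\ne0\},
\]
where $\chi^w$ is the semiclassical Weyl quantization. This function of $\varrho$ is lower semicontinuous. The order of a sequence of numbers is defined in the same way, and $O_N$ denotes a sequence of order at least $N$.

We write $\mathcal S$ for the class of symbols each of whose derivatives is bounded by some power of $\ell$. The calculus of \cite[Chapter 4]{Zw} applies to it, with a gain $h\ell^C$ at each step.

\begin{lem}\label{prop}
Let $u$ and $v=(P_\theta-z)u$ be tempered, and let $v$ have infinite order outside $\mathcal C_+\setminus\Sigma$. Then $u$ has infinite order outside $\mathcal C_+\cup\mathcal C_-$. Let $\varrho(t)$, $0\le t\le T$, be an arc of trajectory which avoids $\Sigma$.

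{\rm(i)} If the arc lies in $\mathcal C_+$, then
\[
\ord_{\varrho(0)}u\ge\min\Bigl(\ord_{\varrho(T)}u+\mu T,\ \min_t\bigl(\ord_{\varrho(t)}v-1+\mu t\bigr)\Bigr).
\]
This requires only that $u$ and $v$ be defined microlocally near the arc.

{\rm(ii)} If the arc lies in $\mathcal C_-$, then $\ord_{\varrho(T)}u\ge\ord_{\varrho(0)}u-\mu T$. Moreover, $u$ has infinite order at every point of $\mathcal C_-\setminus\Sigma$ whose backward trajectory does not meet the origin.
\end{lem}

This is the usual propagation of singularities in a logarithmic strip. A proof is given in Appendix \ref{app:w}.

\section{WKB solutions through the crossing}\label{sec:wkb}

\subsection{Formal construction}\label{sec:chart}

By Appendix \ref{app:t}, for each angle $\phi$ there is a smooth curve $\varrho(t,\phi)$, defined for small $|t|$, with $\varrho(0,\phi)=(0,\sqrt{E'}(\cos\phi,\sin\phi))$. It is an upper trajectory for $t<0$ and a lower trajectory for $t>0$. These curves fill a smooth Lagrangian cylinder $\Lambda\supset\Sigma$. Along $\Lambda$ the symbol of $P-E'$ has a smooth real unit null vector $e(t,\phi)$, defined up to sign, and $e(0,\phi+\pi)\perp e(0,\phi)$.

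Write $\check\varrho=(x,-\xi)$ for the reflection of $\varrho=(x,\xi)$. The cylinder $\check\Lambda$ consists of the incoming lower and the outgoing upper trajectories, and $\Lambda\cap\check\Lambda=\Sigma$.

Near a point of $\Sigma$, rotate the plane so that $\xi=(\sqrt{E'},0)$, and take the Fourier transform in $x_2$. Then $y=(x_1,\xi_2)$ are coordinates on both cylinders, with $\Sigma=\{x_1=0\}$. Let $\varphi(y)$ be the generating function of $\Lambda$ which vanishes on $\Sigma$. Conjugate $P$ by $e^{i\varphi/h}$ and by the orthogonal matrix $(e,e^\perp)$. In this \emph{chart} $\Lambda=\{\eta=0\}$, where $\eta$ is dual to $y$, and $P-E'$ has a real principal symbol
\[
\begin{pmatrix}Y&Z\\Z&X\end{pmatrix}.
\]
On $\Lambda$ we have $Y=Z=0$, so $\{Y,Z\}=0$. Moreover $X$ is a positive multiple of $t$ there, and the Hamilton field $H_Y=\{Y,\cdot\}$ equals $\partial_t$.

At a point of $\Sigma$ the whole symbol vanishes, so its differential may be computed with a frozen frame. By (H1), $dX,dY,dZ$ are then independent, and $dZ$ and $d(X-Y)$ are combinations of $dx_1,dx_2$. Therefore
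\begin{equation}\label{br}
\{Y,X\}>0,\qquad \{Z,X\}=\{Z,Y\}=0\qquad\text{on }\Sigma=\{X=Y=Z=0\}.
\end{equation}
In particular $H_Z$ is non-zero and tangent to $\Sigma$.

A \emph{WKB state} on $\Lambda$ is a Lagrangian distribution whose phase vanishes on $\Sigma$ and whose amplitude is $e^{i\zeta t}\sum_{j\ge0}h^jc_j$. Here the $c_j$ are smooth in $(t,\phi)$ and polynomial in $\zeta$, and $c_0$ is independent of $\zeta$. We normalize so that the $L^2$ norm is of size one for $\zeta=0$, and we sum the series holomorphically in $\zeta$.

A derivative of $e^{i\zeta t}$ costs only a factor $\ell$. Hence stationary phase applies, and this class is preserved by changes of chart. If $c_0\ne0$, the state has order $-\mu t$ at $\varrho(t,\phi)$ and infinite order off $\Lambda$.

\begin{prop}\label{wkb}
Near each curve $\varrho(\cdot,\phi)$ there is a WKB state $f^\phi$, with $c_0$ a non-vanishing multiple of $e$, such that $(P-z)f^\phi=O(h^\infty)$ microlocally. It is unique up to a constant factor. In the chart, $f^\phi=(a,b)$ with $a=e^{i\zeta t}(a_0+O(h\ell^C))$ and $b/a=O(h\ell)$.
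\end{prop}

\begin{proof}
Insert $e^{i\zeta t}\sum h^j(a_j,b_j)$ into the equation. The leading term gives $b_0=0$. The terms in $h^{j+1}$ give
\begin{align*}
(\partial_t+g_1)a_j&=A_j,\\
iXb_{j+1}+(H_Z+g_2+i\zeta H_Zt)a_j&=B_j .
\end{align*}
The smooth functions $g_1,g_2$ do not depend on $\zeta$. The right-hand sides depend only on $a_0,\dots,a_{j-1}$ and $b_0,\dots,b_j$, and $A_0=B_0=0$.

Since $X$ vanishes simply at $t=0$, the second equation has a smooth solution $b_{j+1}$ if and only if $(H_Z+g_2)a_j=B_j$ on $\Sigma$. By \eqref{br}, this is an ordinary differential equation along $\Sigma$. It determines $a_j|_\Sigma$ from its value at one point. The first equation then determines $a_j$, and the second determines $b_{j+1}$. Finally, $a_0$ does not vanish, and $b_1$ has degree at most one in $\zeta$.
\end{proof}

By uniqueness, we can normalize these states so that $f^\phi=f^{\phi'}$ microlocally when $\phi'$ is close to $\phi$. Then $f^\phi$ is defined for $\phi\in\R$, and $f^{\phi+2\pi}$ is a constant multiple of $f^\phi$.

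\subsection{Fluxes and the Wronskian}

We use the bilinear pairing $(u,f)=\int u\cdot f\,dx$. For this pairing $P$ is symmetric, and the transpose of $\chi^w$ is $\check\chi^w$, where $\check\chi(\varrho)=\chi(\check\varrho)$. For $\chi,\psi\in C_c^\infty(T^*\R^2)$ define the \emph{flux}
\[
\F(u,f)=\frac ih\bigl(\psi^w[P,\chi^w]u,f\bigr).
\]
It has the following three properties.
\begin{itemize}
\item[(F1)] Its order is at least the minimum of $\ord_\varrho u+\ord_{\check\varrho}f$ over $\varrho\in\supp\psi\cap\supp d\chi$.
\item[(F2)] If $\psi=1$ near $\supp\chi$, and $(P-z)f=O(h^\infty)$ microlocally near $\supp\check\chi$, then $\F(u,f)=-\frac ih(\chi^w(P-z)u,f)+O(h^\infty)$.
\item[(F3)] Suppose that $\psi=1$ near the points at which the sum in (F1) is finite. Then replacing $(u,f,\chi,\psi)$ by $(f,u,\check\chi,\check\psi)$ changes the sign of the flux, up to $O(h^\infty)$.
\end{itemize}
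Let $\chi$ fall from $1$ to $0$, as the angle increases, along a short arc of $\Sigma$ near $\phi$. Let $\psi$ localize near this arc. We call $\W=\F(f^\phi,f^{\phi+\pi})$ the \emph{Wronskian}.

\begin{prop}\label{berry}
Up to $O(h^\infty)$, $\W$ does not depend on $\phi,\chi,\psi$. We have
\[
\W=h^{1/2}(w_0+O(h\ell^C)),\quad w_0\ne0,\qquad f^{\phi+2\pi}=-f^\phi+O(h^\infty).
\]
\end{prop}

\begin{proof}
Only points of $\Lambda\cap\check\Lambda=\Sigma$ contribute to the flux. Independence follows from (F2), applied to the difference of two cut-offs.

In the variables $y$, the flux is an oscillatory integral whose phase is the difference of the generating functions of $\Lambda$ and $\check\Lambda$. This difference vanishes to second order on $\{x_1=0\}$. Its second derivative in $x_1$ is non-zero, because the two levels have different slopes along the trajectory.

The polarizations of the two states on $\Sigma$ are $e$ and $\pm e^\perp$. Hence the leading amplitude is a non-vanishing function times $H_Z\chi$. Stationary phase in $x_1$ gives the expansion of $\W$, and $w_0\neq0$ is seen by taking the arc very short.

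Write $f^{\phi+2\pi}=\varkappa f^\phi$. The function $\check\chi$ is a step of the same kind at $\phi+\pi$. So (F3) gives, up to $O(h^\infty)$,
\[
\W=-\F(f^{\phi+\pi},f^\phi)=-\varkappa^{-1}\F(f^{\phi+\pi},f^{\phi+2\pi})=-\varkappa^{-1}\W .
\]
Thus $\varkappa=-1+O(h^\infty)$.
\end{proof}

\subsection{The amplitude of a loop}\label{sec:loop}

Let $\gamma_j$ be an isolated loop. The incoming half of $f^{\beta_j}$ continues backwards along $\gamma_j$ as a WKB solution. In the same way, $f^{\alpha_j+\pi}$ continues backwards along the reversed loop.

The \emph{flux through a section} of $\gamma_j$ is obtained by letting $\chi$ rise from $0$ to $1$ along the flow in a short tube around a point of $\gamma_j$, with $\psi$ localizing in this tube and equal to $1$ near the central arc. The two Lagrangians meet only near $\gamma_j$. Hence, by (F2),
\begin{equation}\label{defI}
I_j(z)=\W^{-1}\F(f^{\beta_j},f^{\alpha_j+\pi})
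\end{equation}
does not depend on the section, up to $O(h^\infty)$.

\begin{prop}\label{loop}
Up to $O(h^\infty)$, the amplitude \eqref{defI} has the form \eqref{amp}. For the reversed loop, taken with the angles $\alpha_{j'}=\beta_j+\pi$ and $\beta_{j'}=\alpha_j+\pi$, we have $I_{j'}=-I_j+O(h^\infty)$.
\end{prop}

\begin{proof}
Near the section, diagonalize $P$ microlocally and conjugate its upper part to $E+hD_{y'}$ in variables $(y',y)\in\R^2$ \cite[Theorem 12.3]{Zw}. Apply the conjugating operator to the first state, and its inverse transpose to the second.

The two states become $e^{\pm i(z-E)y'/h}$ times elliptic WKB functions of $y$. These are carried by the two curves in the definition of the order, the second one being reflected. We choose the coordinate $y$ so that both curves are graphs. The flux is then the integral over $y$ of the product of these functions.

Call the total phase $-\Phi_j$. Then $\partial_y\Phi_j$ is, up to sign, the vertical distance between the curves. At an intersection point $\Phi_j$ is the action of the loop, since both phases are action integrals from $\Sigma$.

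The derivative of the phase of $f^\phi$ with respect to $E'$ equals $t$. Indeed, both vanish on $\Sigma$, and they have the same derivative along the flow by the eikonal equation. So the two factors $e^{i\zeta t}$ combine to $e^{-i\zeta\partial_E\Phi_j}$, and at an intersection point $\partial_E\Phi_j$ is the duration. Division by $\W$ gives \eqref{amp}.

By (F3), exchanging the two states and reversing the loop leaves the flux through a section unchanged. The last assertion follows, since $f^{\beta_j+2\pi}=-f^{\beta_j}$.
\end{proof}

\section{Formulation of the resonance condition}\label{sec:form}

Assume the hypotheses of Theorem \ref{main1}. On each $\gamma_j$ fix a point $\varrho_j$, reached at a small time $t_j\le1/M$ after the departure from the origin. Fix also a section of $\gamma_j$ between the origin and $\varrho_j$. Using the flux through this section, put
\[
L_ju=\W^{-1}\F(u,f^{\alpha_j+\pi}).
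\]

Let $v_j$ be a normalized Gaussian coherent state with the polarization of the upper level. We centre it at the point reached at time $t_j$ by the upper trajectory of energy $E'$ leaving the origin in the direction $\alpha_j$. By stationary phase, $|(v_j,f^{\alpha_j+\pi})|$ is comparable to $h^{1/2}|e^{-i\zeta t_j}|$. Let $R_j$ be the multiple of $v_j$ for which
\begin{equation}\label{Rj}
\tfrac ih(R_j,f^{\alpha_j+\pi})=\W .
\end{equation}
Then $R_j$ has order $1-\mu t_j$ at $\varrho_j$ and infinite order elsewhere. Both $L_j$ and $R_j$ are holomorphic in $z\in\Omega(E',h)$.

We consider the Grushin problem
\begin{equation}\label{gr}
(P_\theta-z)u+\sum_j\kappa_jR_j=0,\qquad L_ju=d_j\quad(1\le j\le J),
\end{equation}
and write $\mathcal M(z)=\bigl(I_i(z)s(\beta_i-\alpha_j)\bigr)_{i,j}$.

\begin{prop}\label{key}
For $E'$ near $E$, small $h$ and $z\in\Omega(E',h)$, every solution $(u,\kappa)\ne0$ of \eqref{gr} satisfies
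\[
d\ne0,\qquad |\kappa-(\mathrm{Id}-\mathcal M(z))d|\le h|d| .
\]
\end{prop}

The proof is given in \S\ref{sec:qc}. It rests on the following description of solutions at the crossing.

\section{Connection formula near the crossing}\label{sec:con}

\begin{prop}\label{local}
Let $(u,\kappa)$ be a tempered solution of the first equation in \eqref{gr}, along a sequence \eqref{seq}. Let $\phi_0,N\in\R$. Consider the upper trajectory leaving the origin in the direction $\phi_0$. Suppose that $\ord u\ge N-\mu t$ at its point of time $t$, for some small $t>0$ less than all $t_j$. Then there is a tempered sequence of numbers $c$ such that
\[
\ord(u-cf^{\phi_0})\ge N-2\quad\text{in a neighbourhood of }\varrho_0=\varrho(0,\phi_0).
\]
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$. We work microlocally near $\varrho_0$, modulo $O(h^\infty)$.

\medskip\noindent\emph{First step: the order off $\Lambda$.}
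By (H3) and compactness, the lower trajectories that have left a neighbourhood of the origin stay away from it. So a point of $\mathcal C_-\setminus\Lambda$ near $\varrho_0$ does not come from the origin, and $u$ has infinite order there by Lemma \ref{prop}(ii).

The forward trajectory of a point of $\mathcal C_+\setminus\Lambda$ near $\varrho_0$ avoids the origin up to time $t$. By Appendix \ref{app:t}, it ends near the point in the hypothesis. Lemma \ref{prop}(i) and semicontinuity give
\begin{equation}\label{off}
\ord u\ge N-\epsilon\quad\text{near $\varrho_0$, outside }\Lambda .
\end{equation}

\medskip\noindent\emph{Second step: a scalar equation.}
In the chart of \S\ref{sec:chart}, write $f^{\phi_0}=(a,b)$ and $u=(au_1,\,bu_1+au_2)$. We shrink the neighbourhood so that $h^\epsilon\le|a|\le h^{-\epsilon}$. After division by $a$, the equation reads
\begin{equation}\label{sys}
P_{11}u_1+P_{12}u_2=0,\qquad P_{21}u_1+P_{22}u_2=0 .
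\end{equation}
By Proposition \ref{wkb}, the Weyl symbols of $P_{11},P_{12},P_{21},P_{22}$ are $Y,Z,Z,X$, up to terms in $h\mathcal S$ which are $O(h\ell)$. Moreover, $P_{11}$ and $P_{21}$ annihilate the constants.

An operator that annihilates the constants has a left symbol which vanishes at $\eta=0$. By Taylor's formula, it equals $C_1hD_{y_1}+C_2hD_{y_2}$ for some operators $C_1,C_2$. Since $dY$ and $dZ$ are independent, it follows that
\begin{equation}\label{ideal}
\begin{pmatrix}P_{11}\\P_{21}\end{pmatrix}=\mathcal A\begin{pmatrix}hD_{y_1}\\hD_{y_2}\end{pmatrix}
\end{equation}
with an elliptic matrix $\mathcal A$. The commutator of $P_{11}$ and $P_{21}$ also annihilates the constants. Hence
\[
[P_{11},P_{21}]=h(A_1P_{11}+A_2P_{21}),
\]
where $A_1,A_2$ have bounded symbols in $\mathcal S$. We can therefore eliminate $u_1$ from \eqref{sys}:
\[
Qu_2=0,\qquad Q=(P_{11}-hA_2)P_{22}-(P_{21}+hA_1)P_{12}.
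\]
Put $q=XY-Z^2$ and $\rho=|X|+|Y|+|Z|$. The Weyl symbol of $Q$ is
\begin{equation}\label{Q}
q-\tfrac{ih}2\{Y,X\}+O(h\ell\rho)+O(h^2\ell^C).
\end{equation}
By \eqref{br}, $\{Y,X\}\ge c_0>0$ near $\varrho_0$. Thus $Q$ is strictly dissipative on $\Sigma$, where its Hamilton field vanishes.

\medskip\noindent\emph{Third step: the estimate of $u_2$.}
Let $\phi$ be the angle of $\xi$, so that $(X,Y,Z,\phi)$ are local coordinates. By \eqref{br},
\[
H_qX=\{Y,X\}X+O(\rho^2),\quad H_qY=-\{Y,X\}Y+O(\rho^2),\quad H_q\phi=O(\rho).
\]
With constants $B_1,B_2$ and a small $r>0$ to be chosen, put
\begin{gather*}
G=B_1(\phi-\phi_0)^2+B_2\bigl(\sqrt{X^2+r^2}-\sqrt{Y^2+r^2}\bigr),\\
m=\tfrac12B_2c_0\,(X^2+Y^2+Z^2+r^2)^{-1/2}.
\end{gather*}
We have the elementary inequalities
\[
\frac{X^2}{\sqrt{X^2+r^2}}\ge|X|-r,\qquad
\frac{Z^2-XY}{\sqrt{X^2+Y^2+Z^2+r^2}}\ge|Z|-r-\frac32(|X|+|Y|).
\]
They give
\begin{equation}\label{pos}
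H_qG-mq\ge B_2\bigl(\tfrac14c_0\rho-C\rho^2-Cr\bigr)-CB_1\rho ,
\end{equation}
with $C$ independent of $B_1$, $B_2$ and $r$.

Let $K\ge0$ be such that $\ord u_2\ge N-K$ near $\varrho_0$. Fix a small $\rho_1>0$ and put $B_1=(K+1)/\rho_1^2$. Choose $B_2\ge(K+1)/\rho_1$ large compared with $B_1$ and with the constant in $O(h\ell\rho)$. Finally, take $r=\epsilon_1/(B_2\ell)$ with a small fixed $\epsilon_1$. Then $G,m\in\mathcal S$.

Let $Q_G$ be the conjugate of $Q$ by $(h^G)^w$, as in Lemma \ref{min}. By \eqref{Q} and \eqref{pos}, for $\rho\le4\rho_1$ the imaginary part of the symbol of $(1+ih\ell m)^wQ_G$ is
\[
-\tfrac h2\{Y,X\}-h\ell(H_qG-mq)+O(h\ell\rho)+O(h^2\ell^C)\le-\tfrac14c_0h .
\]
G\aa rding's inequality gives $h\|W\|\le C\|Q_GW\|+O(h^\infty)$ for tempered $W$ microlocalized in this region.

We apply Lemma \ref{min} to the box
\[
|X|<\rho_1,\quad|\phi-\phi_0|<\rho_1,\quad|Y|<\rho_2,\quad|Z|<\rho_2,\qquad \rho_2=\min(\rho_1,\epsilon/B_2).
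\]
The limit $G_0$ of $G$ is at least $-\epsilon$ in the box. On the faces $|X|=\rho_1$ and $|\phi-\phi_0|=\rho_1$ we have $G_0\ge K$. The other faces do not meet $\Lambda$, so $\ord u_2\ge N-2\epsilon$ on them by \eqref{off}.

Thus $\ord u_2+G_0\ge N-3\epsilon$ on the boundary, and hence in the box. Since $G_0(\varrho_0)=0$, we get $\ord u_2\ge N-4\epsilon$ near $\varrho_0$.

\medskip\noindent\emph{Fourth step: the estimate of $u_1$.}
By \eqref{sys} and \eqref{ideal}, $hD_yu_1$ has order at least $N-4\epsilon$ near $\varrho_0$. Cut $u_1$ off to a small neighbourhood of $\varrho_0$, and apply Poincar\'e's inequality on a smaller ball in $y$. This gives a number $c$ with $\ord(u_1-c)\ge N-1-5\epsilon$ near $\varrho_0$. Since $u-cf^{\phi_0}=(a(u_1-c),\,b(u_1-c)+au_2)$, the proposition follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Quantization condition}\label{sec:qc}

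\begin{proof}[Proof of Proposition \ref{key}]
Suppose that the assertion fails along a sequence \eqref{seq}. Normalize the solutions by
\[
\max\bigl(|d|,\ h^K(\|u\|+|\kappa|)\bigr)=1,
\]
where the constant $K$ is fixed at the end. Put $n=\min(0,\min_{\mathcal C_+}\ord u)$, which is finite.

\medskip\noindent\emph{First step: directions without a loop.}
Let $\phi$ differ from all $\alpha_j$ modulo $2\pi$. Before the time $7/\mu_0$, the upper trajectory leaving in the direction $\phi$ meets neither the origin nor a point $\varrho_j$. By Lemma \ref{prop}(i), at its point of time $t$,
\begin{equation}\label{free}
\ord u\ge n+7-\mu t .
\end{equation}
Proposition \ref{local} gives a number $c(\phi)$ with
\begin{equation}\label{cphi}
\ord\bigl(u-c(\phi)f^\phi\bigr)\ge n+5\quad\text{near }\varrho(0,\phi).
\end{equation}
Since $f^\phi$ has order $0$ on $\Sigma$, the numbers obtained on overlapping neighbourhoods differ by $O_{n+5}$. So we may take $c$ constant between consecutive points of the set $\{\alpha_j\}+2\pi\Z$. By Proposition \ref{berry}, $c(\phi+2\pi)=-c(\phi)+O_{n+5}$.

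\medskip\noindent\emph{Second step: the jumps.}
Apply (F2) to $u$ and $f^{\alpha_j+\pi}$. We take $\chi$ equal, near $\check\Lambda$, to the product of a cut-off in the angle around $\alpha_j$ and a cut-off in time. The latter falls to zero at the section which defines $L_j$. The total flux is $O(h^\infty)$, and it is made up as follows.
\begin{itemize}
\item By \eqref{cphi}, the two points of $\Sigma$ where the angular cut-off rises and falls contribute $-c(\alpha_j-0)\W$ and $c(\alpha_j+0)\W$, up to $O_{n+5}$.
\item The section of $\gamma_j$ contributes $-\W d_j$.
\item The other outgoing upper trajectories contribute $O_{n+7}$. This follows from (F1) and \eqref{free}, because $f^{\alpha_j+\pi}$ has order $\mu t$ at the reflected points.
\item The incoming lower trajectories contribute $O(h^\infty)$.
\end{itemize}
Since $\W$ has order $1/2$, the jump of $c$ at $\alpha_j$ is $d_j+O_{n+9/2}$. An antiperiodic step function is determined by its jumps, so
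\begin{equation}\label{csum}
c(\phi)=\sum_js(\phi-\alpha_j)\,d_j+O_{n+9/2}.
\end{equation}

\medskip\noindent\emph{Third step: going round a loop.}
The loops are non-aligned, so \eqref{cphi} holds at $\phi=\beta_j$. By Lemma \ref{prop}(i), $u-c(\beta_j)f^{\beta_j}$ has order at least $n+5$ on the part of $\gamma_j$ after $\varrho_j$. On the neighbouring trajectories of $\check\Lambda$ we have \eqref{free}, and $f^{\beta_j}$ has infinite order there. So the flux of $u$ against $f^{\alpha_j+\pi}$ through a section just after $\varrho_j$ is $\W I_jc(\beta_j)+O_{n+5}$.

Apply (F2) to the tube between this section and the one which defines $L_j$. Its sides contribute $O_{n+7}$. With \eqref{Rj} we obtain
\[
d_j=I_j\,c(\beta_j)+\kappa_j+O_{n+9/2}.
\]
By \eqref{amp}, $I_j=O(h^{-1/2})$. Together with \eqref{csum}, this gives
\begin{equation}\label{kap}
\kappa=(\mathrm{Id}-\mathcal M)d+O_{n+4}.
\end{equation}

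\medskip\noindent\emph{Fourth step: the size of $u$.}
Put $n'=\min(-\frac12,n+4)$. Since $|d|\le1$, \eqref{csum} and \eqref{kap} show that $c$ and $\kappa$ have order at least $n'$. Hence $\ord u\ge n'$ on $\gamma_j$ after $\varrho_j$. It is also at least $n'$ at the points of $\Sigma$ whose angle is not one of the $\alpha_j$.

At the point of $\gamma_j$ of time $t\le t_j$, Lemma \ref{prop}(i) and the order of $R_j$ give $\ord u\ge n'-\mu t\ge n'-1$. Proposition \ref{local} then gives $\ord(u-c'f^{\alpha_j})\ge n'-2$ near $\varrho(0,\alpha_j)$, for some $c'$. Comparison with a neighbouring direction shows that $c'=O_{n'-2}$. Thus $\ord u\ge n'-2$ on all of $\Sigma$.

The forward trajectory of any other point of $\mathcal C_+$ avoids the $\varrho_j$ until it reaches $\Sigma$. If it does reach $\Sigma$, Lemma \ref{prop}(i) gives $\ord u\ge n'-2$ at this point. If it never does, the order is at least $n+\mu T$ for every $T$, hence infinite. Therefore
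\[
n\ge n'-2=\min(-\tfrac52,\,n+2),\qquad\text{that is,}\quad n\ge-\tfrac52 .
\]

By (H3), the lower trajectories issued from the origin leave $\{|x|\le R\}$ within some time $T_-$. Lemma \ref{prop}(ii) and ellipticity give $\|u\|+|\kappa|=O(h^{-3-MT_-})$. If $K>3+MT_-$, the normalization therefore forces $|d|=1$ for small $h$. The error in \eqref{kap} has order at least $3/2$. So the assertion holds along the sequence for small $h$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The operator
\[
(u,\kappa)\mapsto\Bigl((P_\theta-z)u+\sum_j\kappa_jR_j,\ (L_ju)_j\Bigr)
\]
is Fredholm of index zero. It is injective by Proposition \ref{key}, so it has an inverse which is holomorphic in $\Omega(E',h)$.

Let $E_{-+}(z)$ be the matrix $d\mapsto\kappa$ defined by \eqref{gr}. The eigenvalues of $P_\theta$ are the zeros of $\det E_{-+}$, with the same multiplicities \cite{SZ3}. By Proposition \ref{key}, $\|E_{-+}-(\mathrm{Id}-\mathcal M)\|\le h$.
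\end{proof}

\subsection{Distribution of resonances}

\begin{proof}[Proof of Theorem \ref{main2}]
By Appendix \ref{app:t}, a sequence of loops of bounded duration has a subsequence converging to a chain of loops, each of which starts in the direction in which the previous one ends. By non-alignment, the limit is a single loop. Loops of finite order are isolated. So there are finitely many loops of bounded duration, and Theorem \ref{main1} applies for every $\mu_0>0$.

If $\gamma_j$ has order $k_j$, then $|\partial_y^{k_j+1}\Phi_j|\ge c$ near $(0,E)$. For $E'$ near $E$, any part of the integral \eqref{amp} away from $y=0$ is $O(h^\infty)$. Van der Corput's lemma \cite[Chapter VIII]{St} therefore gives, for each $\epsilon'>0$ and $E'$ sufficiently close to $E$,
\begin{equation}\label{vdc}
|I_j(z)|\le h^{\mu T(\gamma_j)-\sigma(\gamma_j)-\epsilon'},\qquad \mu=-\im z/(h\ell).
\end{equation}
If $\mu_0>\mu_*$, all the $I_j$ are small and the determinant \eqref{quant} does not vanish. This proves (i).

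For (ii), let $I$ and $\Phi$ belong to the dominant loop, and let $|E'-E|\le h^\nu$. We have $\Phi(y,E)=S+by^{k+1}+O(y^{k+2})$ with $b\ne0$. Fix a small $\delta_1>0$. For $|y|\ge h^{1/(k+1)-\delta_1}$ we have $|\partial_y\Phi(y,E')|\ge c|y|^k$, because $\nu>k/(k+1)$. This region contributes $O(h^\infty)$, by integration by parts.

On the remaining interval, the phase in \eqref{amp} is
\[
S+T(z-E)+by^{k+1}+O\bigl(|y|^{k+2}+|z-E||y|+|z-E|^2\bigr).
\]
If $\delta_1$ is small enough, the error is $O(h^{1+2\delta_1})$. Since $\int_\R e^{-iby^{k+1}}dy\ne0$, we obtain
\begin{equation}\label{Iasy}
I(z)=C'h^{-\sigma}e^{-i(S+T(z-E))/h}\bigl(1+O(h^{\delta_1/2})\bigr),\qquad C'\ne0,\quad\sigma=\tfrac12-\tfrac1{k+1}.
\end{equation}

Suppose first that the loop is its own reverse. We take $\beta=\alpha+\pi$, and its block in $\mathrm{Id}-\mathcal M$ is $1-I/2$. Otherwise we choose $0<\beta-\alpha<2\pi$, and give the reversed loop the angles of Proposition \ref{loop}. The block of the pair is then
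\[
\mathrm{Id}-\frac12\begin{pmatrix}I&0\\0&-I\end{pmatrix}\begin{pmatrix}1&-1\\1&-1\end{pmatrix},
\]
and its determinant is $1-I$. Put $C=C'/2$ in the first case and $C=C'$ in the second.

Take $\mu_0=\mu_*-\delta$ with $\delta$ small. By \eqref{vdc}, the amplitudes of all other loops are $O(h^{\delta_2})$, with $\delta_2>0$ independent of $\delta$. By \eqref{Iasy}, $I=O(h^{-T\delta})$. So for sufficiently small $\delta$, the determinant \eqref{quant} equals
\[
1-Ch^{-\sigma}e^{-i(S+T(z-E))/h}+O(h^{2\delta}).
\]
The zeros of the first two terms are the $z_m$, and they are simple. Rouch\'e's theorem, applied on the discs $|z-z_m|<h^{1+\delta}$, gives one resonance in each disc. Outside these discs the first two terms have modulus at least $ch^\delta$, so there is no other resonance.
\end{proof}

\appendix

\section{Trajectories through the crossing}\label{app:t}

Write $(V_1,V_2)(t\omega)=t\,U(t,\omega)$ for $\omega\in\R^2$. By (H1), $U(0,\omega)\ne0$ if $\omega\ne0$. At $x=t\omega$, the function $V_0-t|U|$ equals $\lambda_+$ for $t<0$ and $\lambda_-$ for $t>0$. The gradient of this level is
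\[
\mathcal G(t,\omega)=\nabla V_0-|U|^{-1}(U_1\nabla V_1+U_2\nabla V_2),
\]
which is smooth in $(t,\omega)$ across $t=0$.

For a trajectory with $x(0)=0$ and $\xi(0)=\xi_0\ne0$, the function $p(r)=\xi(rt)$ on $[0,1]$ solves
\[
p(r)=\xi_0-t\int_0^r\mathcal G\Bigl(r't,\ 2\int_0^1p(r'r'')\,dr''\Bigr)dr'.
\]
The implicit function theorem in $C([0,1],\R^2)$ gives a unique solution for small $|t|$. It is smooth in $(t,\xi_0)$ and depends continuously on $V$. This defines $\varrho(t,\phi)$. The surface $\Lambda$ lies in an energy shell and is tangent to the flow for $t\ne0$, so it is Lagrangian.

The vector $e$ is the eigenvector of $\left(\begin{smallmatrix}U_1&U_2\\U_2&-U_1\end{smallmatrix}\right)$ for the eigenvalue $-|U|$. The other eigenvalue of the symbol of $P-E'$ on $\Lambda$ is $2t|U|$. Since $U(0,-\omega)=-U(0,\omega)$, we have $e(0,\phi+\pi)\perp e(0,\phi)$.

By time reversal, each level has exactly one incoming and one outgoing trajectory in each direction. So a trajectory is determined by its initial data, even if it passes through the origin. Accelerations are locally bounded. By the Arzel\`a-Ascoli theorem, trajectories therefore depend continuously, in $C^1$ on bounded intervals, on their data and on $V$. For the same reason, the duration of loops has a positive lower bound.

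\section{Weighted estimates}\label{app:w}

Let $Q$ be a scalar operator with symbol $q+O(h\ell^C)$. Let $G\in\mathcal S$ be real, constant outside a compact set, and converge uniformly to a continuous function $G_0$. Every derivative of $h^G$ is $O(\ell^Ch^G)$. Hence $A=(h^G)^w$ has a parametrix with symbol $O(h^{-G})$. The symbol of $Q_G=AQA^{-1}$ is that of $Q$ minus $ih\ell H_qG$, up to $O(h^2\ell^C)$.

\begin{lem}\label{min}
Let $\mathcal O$ be a bounded open set. Suppose that $h\|W\|\le C\|Q_GW\|+O(h^\infty)$ for tempered $W$ microlocalized near $\overline{\mathcal O}$. Let $u$ be tempered, and let $Qu$ have infinite order on $\overline{\mathcal O}$. If $\ord u+G_0\ge N$ on $\partial\mathcal O$, then the same inequality holds in $\mathcal O$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. By semicontinuity, we can choose $\chi=1$ on $\overline{\mathcal O}$ such that $\ord u+G_0>N-\epsilon$ on $\supp d\chi$, and $\ord Qu+G_0>N+1$ on $\supp\chi$. For $W=A\chi^wu$ we then have
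\[
Q_GW=A[Q,\chi^w]u+A\chi^wQu+O(h^\infty)=O(h^{N+1-2\epsilon}).
\]
Thus $W=O(h^{N-2\epsilon})$. We conclude by applying the parametrix of $A$ and letting $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prop}]
The first assertion is ellipticity. Away from $\Sigma$ the eigenvalues of the symbol are simple on the characteristic set, so $P_\theta$ can be diagonalized microlocally, modulo $O(h^\infty)$. We are reduced to scalar operators $P_\pm$ with principal symbols $p_{\theta,\pm}$.

For (i), we may extend $P_+$ with a real principal symbol and cut $u$ off near the arc. Duhamel's formula reads
\[
u=e^{iT(P_+-z)/h}u-\frac ih\int_0^Te^{it(P_+-z)/h}(P_+-z)u\,dt .
\]
Since $|e^{-itz/h}|=h^{\mu t+o(1)}$, Egorov's theorem gives (i).

For (ii), take flow box coordinates $(t,y)\in\R\times\R^3$ for $\re p_{\theta,-}$, in which the arc is $\{y=0,\ 0\le t\le T\}$. Put $G=(\mu+\epsilon)t+B|y|^2+g(t)$, where $g$ is non-decreasing and vanishes for $t\le T$. By \eqref{sign} and the sharp G\aa rding inequality, $\im(P_--z)_G\le-\frac\epsilon2h\ell$ microlocally near the arc.

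Apply Lemma \ref{min} to a thin tube which starts at $t=0$ and ends just after $t=T$. We choose $B$ and $g$ so large that only the face $t=0$ matters. Letting $\epsilon\to0$ gives the inequality in (ii). By (H3), a backward lower trajectory which avoids the origin enters the elliptic region $|x|>R$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main3}}

We restrict $g$ to a small $C^1$ neighbourhood of $0$, in which all loops have duration greater than some $T_0>0$. Let $\mathcal U_T$ be the set of $g$ for which the loops of duration at most $T$ have order one and are non-aligned. For $T=T_0$ this is the whole neighbourhood. We show that $\mathcal U_T$ is open, and that $\mathcal U_{T+T_0/2}$ is dense in $\mathcal U_T$. Part (i) then follows from Baire's theorem.

\medskip\noindent\emph{Openness.}
Let $g_m\to g\in\mathcal U_T$. Loops for $g_m$ of duration at most $T$ converge, along subsequences, to chains of aligned loops for $g$. So they converge to single loops. Transversality of the two curves and distinctness of directions persist for large $m$.

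\medskip\noindent\emph{Density.}
Let $g\in\mathcal U_T$. In a chain of at least two loops with total duration at most $T+T_0$, each loop has duration less than $T$. So there is no such aligned chain for $g$. By compactness, there is a small closed disc $D$ centred at the origin with the following property. For all potentials near $V_g$, each loop of duration at most $T+T_0$ meets $D$ only in its first and last arcs.

In a punctured neighbourhood of $D$, the outgoing upper trajectories are the gradient lines of their action $\mathcal A(x)$, and $|\nabla\mathcal A|^2=E-\lambda_+-g$. Let $\tilde{\mathcal A}$ be smooth, close to $\mathcal A$, and equal to it near the origin. Suppose that it solves the same equation near $\partial D$. Its gradient lines are the outgoing trajectories for
\[
\tilde g=g+\bigl(|\nabla\mathcal A|^2-|\nabla\tilde{\mathcal A}|^2\bigr)\mathbf 1_D\in\mathcal E .
\]
By solving the eikonal equation near $\partial D$ and interpolating, we can give $\tilde{\mathcal A}|_{\partial D}$ any value close to $\mathcal A|_{\partial D}$.

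The states leaving $D$ form an open subset of $T^*\partial D$. Those that come from the origin form the graph $\Gamma$ of $d(\tilde{\mathcal A}|_{\partial D})$. Let $\iota$ follow a trajectory until it next meets $D$, if it does so transversally, and then reverse the velocity. This is a smooth anti-symplectic involution of an open set, and it does not depend on $\tilde{\mathcal A}$. The loops in question correspond to points of $\Gamma\cap\iota\Gamma$, and their order is the order of contact there.

Points of this intersection which are not fixed by $\iota$ involve two distinct base points of $\Gamma$. They are transversal for generic $\tilde{\mathcal A}|_{\partial D}$, by the multijet transversality theorem \cite[Chapter II]{GG}.

The fixed points of $\iota$ form a curve, along which $d\iota$ has the eigenvalues $\pm1$. At such a point, transversality fails only if $\Gamma$ is tangent to an eigenline. This is a condition of codimension two on the $2$-jet of a function of one variable, so it is generically avoided. After a small perturbation, the loops of duration at most $T+T_0$ therefore have order one. Only finitely many of them have duration at most $T+\frac34T_0$.

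These loops are non-aligned if no two of their initial directions are opposite, because the final direction of a loop is opposite to the initial direction of its reverse. To arrange this, add to $\tilde{\mathcal A}$ a small function supported near an interior point of one of the first arcs. We take a bump function times the coordinate normal to this arc. This leaves $\Gamma$ unchanged, and it moves the initial direction of this arc alone among the finitely many considered. After finitely many such changes we are in $\mathcal U_{T+T_0/2}$.

\medskip\noindent\emph{A prescribed degenerate loop.}
For the linear model, let $(y,\eta)$ be the angle and the angular momentum on $\partial D$. Then $\Gamma=\{\eta=0\}$ and $\iota(y,\eta)=(y+O(\eta),-\eta)$. Choose a small perturbation $g_0$ as above, such that $\Gamma=\{\eta=\epsilon y^k\}$ near $y=0$ and $\tilde{\mathcal A}-\mathcal A=O(y^{k+1})$. The radial loop $\gamma$ at $y=0$ is unchanged. It is its own reverse, has duration $2\sqrt E$, and now has order $k$.

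Repeat the preceding argument in the closed affine space of those $g$ for which $g-g_0$ vanishes to infinite order along $\gamma$, exempting $\gamma$ from the requirement of order one. In this space $\gamma$ remains an isolated loop of order $k$. So all the perturbations used above can be made away from it. We obtain $g$ arbitrarily close to $g_0$ for which the loops are non-aligned and all loops other than $\gamma$ have order one. This proves (ii).\qed

\end{document}
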